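\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The sharp fractional Strichartz inequality]{The sharp Strichartz inequality for the two dimensional fractional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<\alpha<2$ we find the best constant in the $L^4$ Strichartz inequality for the equation
$$iu_t+(-\Delta)^{\alpha/2}u=0,\qquad t\in\R,\ x\in\R^2.$$
It equals $(2\alpha\sqrt{\alpha-1})^{-1/4}$ and is not attained. As an application, we show that every extremising sequence is asymptotically a single high frequency Gaussian wave packet.
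\end{abstract}
\maketitle

\section{Introduction}

\subsection{The sharp inequality}
This paper concerns the fractional Schr\"odinger equation in two space dimensions,
\begin{equation}\label{eq:fs}
\begin{cases}
iu_t+(-\Delta)^{\alpha/2}u=0,\quad t\in\R,\ x\in\R^2,\\
u(0,x)=f(x)\in L^2,
\end{cases}
\end{equation}
with $1<\alpha<2$. This is the range of exponents in Laskin's fractional quantum mechanics \cite{La}. The value $\alpha=3/2$ gives the dispersion relation of capillary waves on deep water. Let $U_\alpha(t)$ and $D^s$ be the Fourier multipliers with symbols $e^{it|\xi|^\alpha}$ and $|\xi|^s$. The best constant in the scale invariant Strichartz inequality for \eqref{eq:fs} is
\begin{equation}\label{eq:S}
\mathbf S_\alpha:=\sup_{0\ne f\in L^2}\frac{\|D^{(\alpha-2)/4}U_\alpha(t)f\|_{L^4_{t,x}(\R\times\R^2)}}{\|f\|_{L^2}}.
\end{equation}
We ask for the value of $\mathbf S_\alpha$ and whether the supremum is attained.

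For $\alpha=2$, Foschi \cite{Fo} and Hundertmark--Zharnitsky \cite{HZ} proved that $\mathbf S_2=2^{-1/2}$ and that the extremisers are the Gaussians. For $\alpha>2$, Oliveira e Silva and Quilodr\'an \cite{OSQ} gave upper and lower bounds for $\mathbf S_\alpha$. Using the profile decomposition of Jiang, Shao and Stovall \cite{JSS}, they showed that an extremiser exists when $\alpha=4$. Di and Yan \cite{DY} obtained a compactness criterion for all $\alpha\ge2$, and existence for $2\le\alpha<\alpha_0$ with some $\alpha_0>5$; see also \cite{DLY}. In one dimension, Jiang, Pausader and Shao \cite{JPS} reduced the case $\alpha=4$ to a comparison with the Schr\"odinger constant. Brocchi, Oliveira e Silva and Quilodr\'an \cite{BOSQ} then proved existence for all $1<\alpha<p_0$ with some $p_0>4$.

The two dimensional results just quoted concern $\alpha\ge2$. To our knowledge, neither question has been answered for any $\alpha\in(1,2)$. We answer both in this whole range.

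Following Foschi \cite{Fo}, we start from a convolution. Let $K(\omega,\tau)$ be the density of the image of the measure
$$|\xi|^{(\alpha-2)/2}|\xi'|^{(\alpha-2)/2}\,d\xi\,d\xi'$$
under the map $(\xi,\xi')\mapsto(\omega,\tau)=(\xi+\xi',|\xi|^\alpha+|\xi'|^\alpha)$. Up to a constant factor, $K$ is the convolution of the affine surface measure of the graph of $|\xi|^\alpha$ with itself. Put
$$d(\xi,\xi'):=\frac{|\xi-\xi'|^2}{|\xi|^2+|\xi'|^2}.$$
Our main estimate is the following.

\begin{lemma}\label{le:main}
Let $1<\alpha<2$. There is $c=c(\alpha)>0$ such that, for almost every $(\xi,\xi')$,
$$K(\xi+\xi',|\xi|^\alpha+|\xi'|^\alpha)\le\frac{\pi}{\alpha\sqrt{\alpha-1}}\bigl(1-c\,d(\xi,\xi')\bigr).$$
\end{lemma}

Combined with the behaviour of solutions at high frequency, it gives the main result.

\begin{theorem}[Sharp Strichartz inequality]\label{thm:sharp}
Let $1<\alpha<2$. Then
$$\mathbf S_\alpha=\bigl(2\alpha\sqrt{\alpha-1}\bigr)^{-1/4},$$
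and the supremum in \eqref{eq:S} is not attained. More precisely, there is $c=c(\alpha)>0$ such that, for all $f\in L^2$,
\begin{multline}\label{eq:sharp}
\|D^{(\alpha-2)/4}U_\alpha(t)f\|_{L^4_{t,x}}^4\\
\le\frac1{2\alpha\sqrt{\alpha-1}}\Bigl(\|f\|_{L^2}^4-c\iint d(\xi,\xi')\,|\widehat f(\xi)|^2|\widehat f(\xi')|^2\,d\xi\,d\xi'\Bigr).
\end{multline}
\end{theorem}

For capillary waves this gives $\mathbf S_{3/2}=(2/9)^{1/8}$.

\begin{remark}[A transition at $\alpha=2$]
By Theorem \ref{thm:sharp} and \cite{DY}, extremisers exist for $\alpha$ slightly above $2$, and for no $\alpha\in(1,2)$. In one dimension they exist on both sides of $2$, by \cite{BOSQ}.
\end{remark}

\begin{remark}[Lack of a pointwise comparison]
The scheme of the proof is the one used by Quilodr\'an \cite{Qu} for the hyperboloid and in \cite{OSQ} for convex perturbations of the paraboloid. One shows that the supremum of the convolution is approached only at the boundary of its support. The new part is Lemma \ref{le:main}.

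For the hyperboloid the convolution is explicit, and the comparison principle of \cite{OSQ} treats symbols of the form $|\xi|^2$ plus a convex function. Neither applies here. Moreover, the estimate is degenerate near $\alpha=2$: on an open set of $(\omega,\tau)$, both $K$ and $\pi/(\alpha\sqrt{\alpha-1})$ have zero derivative in $\alpha$ at $\alpha=2$. We therefore bound the integrand defining $K$ by that of the paraboloid plus two correction terms of opposite signs (Lemma \ref{le:point}). An exact identity (Lemma \ref{le:mean}) then shows that the negative term dominates on average.
\end{remark}

\subsection{An application}
The quotient in \eqref{eq:S} is invariant under
\begin{itemize}
\item space-time translations, $\widehat f\mapsto e^{i(x_0\cdot\xi+t_0|\xi|^\alpha)}\widehat f$;
\item dilations, $\widehat f\mapsto\lambda\widehat f(\lambda\,\cdot)$;
\item rotations of $\R^2$.
\end{itemize}
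Modulation is not a symmetry, and it is the reason why compactness fails. Near the frequency $e_1=(1,0)$, the symbol $|\xi|^\alpha$ has the quadratic part
$$\Phi_0(\eta):=\frac\alpha2\bigl((\alpha-1)\eta_1^2+\eta_2^2\bigr).$$
We call $g$ an \emph{adapted Gaussian} if $g(\eta)=\exp(-a\Phi_0(\eta)+b\cdot\eta+c)$ with $a,c\in\mathbb C$, $\operatorname{Re}a>0$ and $b\in\mathbb C^2$.

\begin{theorem}[Profile of extremising sequences]\label{thm:profile}
Let $1<\alpha<2$, and let $(f_n)$ be an extremising sequence for \eqref{eq:S} with $\|f_n\|_{L^2}=1$. After passing to a subsequence and applying one of the above symmetries, or a composition of them, to each $f_n$, there are $\delta_n\to0^+$ and an adapted Gaussian $g$ such that
$$\Bigl\|\widehat{f_n}-\frac1{\delta_n}\,g\Bigl(\frac{\cdot-e_1}{\delta_n}\Bigr)\Bigr\|_{L^2}\to0.$$
Conversely, every sequence of this form is extremising.
\end{theorem}

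\begin{remark}
The argument uses that the exponent $4$ is an even integer. It says nothing about dimensions three and higher.
\end{remark}

Section \ref{sec:not} fixes notation. In Section \ref{sec:formula} we write $K$ as a one dimensional integral. Section \ref{sec:two} contains the pointwise estimate and the identity, and Section \ref{sec:main} deduces Lemma \ref{le:main} from them. Theorems \ref{thm:sharp} and \ref{thm:profile} are proved in Sections \ref{sec:sharp} and \ref{sec:profile}.

\section{Notations}\label{sec:not}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\alpha$, and $A\sim B$ if $A\lesssim B\lesssim A$. Further dependence is shown by subscripts. The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Throughout,
$$\gamma:=\frac2\alpha\in(1,2),\qquad m:=\gamma-1\in(0,1),\qquad\kappa:=\sqrt{1-m^2}=\frac{2\sqrt{\alpha-1}}\alpha.$$
We use the extension operator and the constant
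$$Eg(t,x):=\int_{\R^2}e^{i(x\cdot\xi+t|\xi|^\alpha)}|\xi|^{(\alpha-2)/4}g(\xi)\,d\xi,\qquad\Lambda:=(2\pi)^3\frac\pi{\alpha\sqrt{\alpha-1}}.$$
Then $D^{(\alpha-2)/4}U_\alpha(t)f=(2\pi)^{-2}E\widehat f$ and $\|\widehat f\|_{L^2}=2\pi\|f\|_{L^2}$. Hence the value of $\mathbf S_\alpha$ in Theorem \ref{thm:sharp} is equivalent to $\|E\|_{L^2\to L^4}^4=\Lambda$.

\section{A formula for the convolution}\label{sec:formula}

\begin{lemma}\label{le:formula}
Let $\tau=2\rho^\alpha$ and $k=|\omega|^2/(2\rho^2)$. Then $K(\omega,\tau)=4\alpha^{-2}J(k)$, where
$$J(k):=\int_{\{s>0:\ |z(s)|<1\}}\frac{ds}{\cosh s\,\sqrt{1-z(s)^2}},\qquad z(s):=k\cosh^\gamma s-\cosh\gamma s.$$
\end{lemma}

\begin{proof}
Let $r=|\xi|$ and $r'=|\xi'|$. Define $s\in\R$ by
$$r^\alpha=\rho^\alpha(1+\tanh s),\qquad (r')^\alpha=\rho^\alpha(1-\tanh s).$$
Then $r/r'=e^{\gamma s}$ and $rr'=\rho^2\cosh^{-\gamma}s$. Let $\psi\in(-\pi,\pi)$ be the angle from $\xi$ to $\xi'$, and let $\vartheta$ be the argument of $\omega=\xi+\xi'$. The difference between $\vartheta$ and the argument of $\xi$ depends only on $(s,\psi)$. Our measure is therefore
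$$(rr')^{\alpha/2}\,dr\,dr'\,d\psi\,d\vartheta=\alpha^{-2}\rho^2\cosh^{-\gamma-1}s\;ds\,d\psi\,d\vartheta\,d\tau.$$
By the law of cosines, $k=(\cosh\gamma s+\cos\psi)\cosh^{-\gamma}s$, that is, $\cos\psi=z(s)$. For fixed $s$ and each sign of $\psi$ we get $|d\psi|=\cosh^\gamma s\,(1-z^2)^{-1/2}dk$. Also $d\omega=\rho^2\,dk\,d\vartheta$ for fixed $\tau$. Summing over the signs of $\psi$ and $s$ gives the formula.
\end{proof}

We now describe the domain of integration. For $s>0$ set
$$G(s):=\cosh^{-\gamma}s,\qquad P(s):=G(s)\cosh\gamma s,\qquad\mu(s):=\frac{\sinh ms}{\sinh s}.$$
Then $z=(k-P)/G$, and differentiation gives $P'=-\mu G'$. Since $s\coth s$ is increasing, $\mu$ is decreasing, and $0<\mu<m$. Moreover $P(0)=1$ and $P(\infty)=2^m$. So $P+G$ decreases strictly from $2$ to $2^m$, and $P-G$ increases strictly from $0$ to $2^m$.

The condition $|z|<1$ reads $P-G<k<P+G$. The values $k=0,2^m,2$ correspond to a null set of $(\xi,\xi')$, and we discard them. For every other $k\in(0,2)$, the domain of integration is an interval $(0,s_1)$, where
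$$k=P(s_1)+G(s_1)\ \text{ if }k>2^m,\qquad k=P(s_1)-G(s_1)\ \text{ if }k<2^m.$$
For $0<s<s_1$ put
$$y:=\frac{\cosh s}{\cosh s_1}\in(0,1).$$
For $x\in(0,1]$ define $r=r(x)\ge s$ by $\cosh r=x^{-1}\cosh s$, so that $G(r)/G(s)=x^\gamma$. Using $P'=-\mu G'$ we find
\begin{equation}\label{eq:z}
z=\pm y^\gamma+I,\qquad I:=\frac{P(s_1)-P(s)}{G(s)}=\int_y^1\mu(r(x))\,\gamma x^m\,dx,
\end{equation}
where $\pm$ is the sign of $k-2^m$. Since $\mu$ is decreasing, $I$ is at most the same integral taken with $s=0$ and $y=0$. That integral equals $P(\infty)-P(0)$. Thus
\begin{equation}\label{eq:I}
0\le I\le m_*:=2^m-1<m.
\end{equation}

Finally, let $t_1=\tanh s_1$ and substitute $\tanh s=t_1\sin\Theta$ with $0<\Theta<\pi/2$. Then
\begin{equation}\label{eq:Theta}
y^2=\frac{1-t_1^2}{1-t_1^2\sin^2\Theta},\qquad d\Theta=\frac{ds}{\cosh s\,\sqrt{1-y^2}},
\end{equation}
and therefore
\begin{equation}\label{eq:Jh}
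\kappa J(k)=\int_0^{\pi/2}h^{-1/2}\,d\Theta,\qquad h:=\frac{1-z^2}{(1-m^2)(1-y^2)}.
\end{equation}

\section{A pointwise estimate and an identity}\label{sec:two}
The two lemmas of this section are used when $k>2^m$. They involve the constants
$$\lambda:=\frac{4m}{4+3m},\qquad\lambda':=\frac{4m(1-m)}{4-m+m^2}.$$
We have $\lambda'<\lambda$, because $(1-m)(4+3m)=4-m-3m^2$.

\begin{lemma}\label{le:point}
Let $0<y<1$ and $0\le v\le1-y$. Put
$$\bar z:=m+(1-m)y^\gamma,\qquad B(v):=(y+v)^\gamma-y^\gamma,$$
$$X:=\frac{y(1-y+y\log y)}{1-y^2},\qquad Y:=\frac{yv}{1-y^2}.$$
Then $0\le X\le1/8$ and $0\le Y\le1/2$. If $0\le z\le\bar z-m\kappa^2B(v)$, then the quantity $h$ in \eqref{eq:Jh} satisfies
\begin{equation}\label{eq:point}
h^{-1/2}\le1+\lambda'X-\lambda Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\log(1/y)$ and $\chi(x)=e^x-1-x$, so that
\begin{equation}\label{eq:X}
X=\frac{y^2\chi(L)}{1-y^2}=\frac{\chi(L)}{e^{2L}-1}.
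\end{equation}
The function $e^{2L}-1-8\chi(L)$ vanishes at $0$ and has derivative $2(e^L-2)^2$. Hence $0\le X\le1/8$. Also $0\le Y\le y/(1+y)\le1/2$.

By the hypothesis on $z$ and since $\kappa\le1$,
\begin{equation}\label{eq:split}
\frac{1-z^2}{\kappa^2}\ge\frac{1-\bar z^2}{\kappa^2}+mB(v)\bigl(2\bar z-mB(v)\bigr).
\end{equation}
We estimate the two terms separately.

\textbf{Step 1: the first term.} Expanding $(1-\bar z)(1+\bar z)$ gives
\begin{align*}
\frac{1-\bar z^2}{\kappa^2}&=1-\frac{2m}\gamma y^\gamma-\frac{1-m}\gamma y^{2\gamma}\\
&=1-y^2-y^2\Bigl(\frac{2m}\gamma\chi\bigl((1-m)L\bigr)+\frac{1-m}\gamma\chi(-2mL)\Bigr).
\end{align*}
In the second line the terms linear in $L$ have cancelled. By Taylor expansion,
$$\chi((1-m)L)\le(1-m)^2\chi(L),\qquad\chi(-2mL)\le2m^2L^2\le4m^2\chi(L).$$
The large bracket is thus at most $2m(1-m)\chi(L)$. By \eqref{eq:X},
\begin{equation}\label{eq:step1}
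\frac{1-\bar z^2}{\kappa^2}\ge(1-y^2)\bigl(1-2m(1-m)X\bigr).
\end{equation}

\textbf{Step 2: the second term.} We claim that
\begin{equation}\label{eq:step2}
B(v)\bigl(2\bar z-mB(v)\bigr)\ge2yv.
\end{equation}
On $[0,1-y]$ the functions
$$\frac{B(v)}v=\int_0^1\gamma(y+\theta v)^m\,d\theta\qquad\text{and}\qquad2\bar z-mB(v)$$
are positive and concave. Their product $\Pi(v)$ is log-concave, so its minimum is attained at an endpoint. It suffices to show that $\Pi\ge2y$ at both endpoints. We use the weighted arithmetic-geometric mean inequality, together with $\gamma\ge e^{m/\gamma}$.

At $v=0$ we have $\Pi=2\gamma y^m\bar z$, and
$$\bar z=\frac{2m}\gamma\cdot\frac\gamma2+\frac{1-m}\gamma\cdot\gamma y^\gamma\ge\gamma\,4^{-m/\gamma}y^{1-m}.$$
Hence $\Pi(0)\ge2(e^2/4)^{m/\gamma}y\ge2y$.

At $v=1-y$, concavity of $x^m$ gives $B/v\ge\gamma(1+y^m)/2\ge\gamma y^{m/2}$. Moreover
\begin{align*}
2\bar z-mB=m+(2-m)y^\gamma&=\frac{3m}{2\gamma}\cdot\frac{2\gamma}3+\frac{2-m}{2\gamma}\cdot2\gamma y^\gamma\\
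&\ge2\gamma\,3^{-3m/(2\gamma)}y^{1-m/2}.
\end{align*}
Hence $\Pi(1-y)\ge2(e^2/3^{3/2})^{m/\gamma}y\ge2y$. This proves \eqref{eq:step2}.

\textbf{Step 3: conclusion.} Write $a=m(1-m)\le1/4$. By \eqref{eq:split}, \eqref{eq:step1} and \eqref{eq:step2},
$$h\ge1-2aX+2mY\ge(1-2aX)(1+2mY).$$
Since $X\le1/8$,
$$(1-2aX)^{-1/2}\le1+\frac{aX}{1-2aX}\le1+\frac{aX}{1-a/4}=1+\lambda'X.$$
Next, $(1+2mY)^{-1/2}\le1-\lambda Y$ for $0\le Y\le1/2$. By convexity it is enough to check this at $Y=1/2$, where it follows from
$$(1+m)(4+m)^2-(4+3m)^2=m^3\ge0.$$
Multiplying the two bounds and dropping the term $-\lambda\lambda'XY$ gives \eqref{eq:point}.
\end{proof}

We return to the setting of Section \ref{sec:formula} and put $\sigma(r):=r/\sinh r\in(0,1)$.

\begin{lemma}\label{le:mean}
Fix $s_1>0$. For $0<s<s_1$, let $X$ and $Y$ be as in Lemma \ref{le:point}, with
\begin{equation}\label{eq:v}
y=\frac{\cosh s}{\cosh s_1},\qquad v=\int_y^1\bigl(1-\sigma(r(x))\bigr)\,dx.
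\end{equation}
Then
$$\int_0^{\pi/2}X\,d\Theta=\int_0^{\pi/2}Y\,d\Theta.$$
\end{lemma}

\begin{proof}
Let $C=\cosh s_1$. Changing variables from $x$ to $r$ gives
$$y\log y+\int_y^1\sigma(r(x))\,dx=\Psi(s)\cosh s,\qquad\Psi(s):=\int_s^{s_1}\Bigl(\frac r{\cosh^2r}-\frac{\tanh r}C\Bigr)dr.$$
By \eqref{eq:Theta},
$$(X-Y)\,d\Theta=\frac{\Psi(s)\cosh s}{C(1-y^2)^{3/2}}\,ds=\frac C{C^2-1}\,\Psi(s)\,\frac d{ds}\Bigl(\frac{\sinh s}{\sqrt{1-y^2}}\Bigr)ds.$$
We integrate by parts. There are no boundary terms, because $\Psi(s)=O(s_1-s)$. It remains to show that
\begin{equation}\label{eq:two}
\int_0^{s_1}\frac{s\sinh s}{\cosh^2s\,\sqrt{1-y^2}}\,ds=\frac1C\int_0^{s_1}\frac{\sinh^2s}{\cosh s\,\sqrt{1-y^2}}\,ds.
\end{equation}
By \eqref{eq:Theta}, and by the substitution $u=\sinh s$, respectively,
$$\int_0^{s_1}\frac{ds}{\cosh s\,\sqrt{1-y^2}}=\frac\pi2,\qquad\int_0^{s_1}\frac{\cosh s}{\sqrt{1-y^2}}\,ds=\frac{\pi C}2.$$
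The right side of \eqref{eq:two} is therefore $\frac\pi2(1-C^{-1})$. On the left side we use
$$\frac{\sinh s}{\cosh^2s\,\sqrt{1-y^2}}=-\frac d{ds}\Bigl(\frac{\sqrt{1-y^2}}{\cosh s}\Bigr)$$
and integrate by parts once more. The result is
$$\int_0^{s_1}\frac{1-y^2}{\cosh s\,\sqrt{1-y^2}}\,ds=\frac\pi2-\frac1{C^2}\cdot\frac{\pi C}2=\frac\pi2(1-C^{-1}).$$
This proves \eqref{eq:two}.
\end{proof}

\section{Proof of Lemma \ref{le:main}}\label{sec:main}
We first prove that, for some $c=c(\alpha)>0$,
\begin{equation}\label{eq:goal}
\kappa J(k)\le\frac\pi2\bigl(1-c(2-k)\bigr),\qquad k\in(0,2)\setminus\{2^m\}.
\end{equation}
Let $h_*:=(1-m_*^2)/(1-m^2)$. By \eqref{eq:I}, $h_*>1$.

\textbf{Case 1: $k<2^m$.} By \eqref{eq:z} and \eqref{eq:I}, $-y\le z\le m_*$. Hence $1-z^2\ge(1-m_*^2)(1-y^2)$, that is, $h\ge h_*$. Then \eqref{eq:Jh} gives $\kappa J\le\frac\pi2h_*^{-1/2}$, which implies \eqref{eq:goal}.

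\textbf{Case 2: $k>2^m$.} Comparing power series gives $\sinh mr-mr\le m^3(\sinh r-r)$. Equivalently,
$$\mu(r)\le m-m\kappa^2\bigl(1-\sigma(r)\bigr).$$
Let $v$ be given by \eqref{eq:v}. Since $0\le1-\sigma\le1$ and $x^m$ is increasing,
$$\int_y^1\bigl(1-\sigma(r(x))\bigr)\gamma x^m\,dx\ge\int_y^{y+v}\gamma x^m\,dx=B(v).$$
Inserting these two bounds in \eqref{eq:z}, we get
$$0<z\le y^\gamma+m(1-y^\gamma)-m\kappa^2B(v)=\bar z-m\kappa^2B(v).$$
So Lemma \ref{le:point} applies. Together with \eqref{eq:Jh} and Lemma \ref{le:mean}, it gives
\begin{equation}\label{eq:gain}
\kappa J(k)\le\frac\pi2-(\lambda-\lambda')\int_0^{\pi/2}X\,d\Theta.
\end{equation}
To obtain the uniform form \eqref{eq:goal}, we distinguish large and bounded $s_1$.

\textbf{Case 2a: $s_1$ large.} Let $s_1\to\infty$ with $\Theta<\pi/2$ fixed. Then $y\to0$ by \eqref{eq:Theta}. Since $0<z\le y^\gamma+m_*$, we get $\liminf h\ge h_*$. By Lemma \ref{le:point}, $h^{-1/2}\le1+\lambda'/8$ throughout. Fatou's lemma therefore gives
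$$\limsup_{s_1\to\infty}\kappa J\le\frac\pi2h_*^{-1/2}<\frac\pi2.$$
Thus there is $s_*=s_*(\alpha)$ such that \eqref{eq:goal} holds for $s_1\ge s_*$.

\textbf{Case 2b: $s_1\le s_*$.} Now $L=\log(1/y)\le\log\cosh s_*$. By \eqref{eq:X} and \eqref{eq:Theta},
$$X\gtrsim L\ge\tfrac12(1-y^2)\ge\tfrac12t_1^2\cos^2\Theta.$$
Since $P(s_1)\ge1$ and $\gamma\le2$, we also have
$$2-k\le1-G(s_1)=1-(1-t_1^2)^{\gamma/2}\le t_1^2.$$
So \eqref{eq:gain} implies \eqref{eq:goal} in this case as well.

It remains to compare $2-k$ with $d(\xi,\xi')$. The Hessian of $|\zeta|^\alpha$ is at least $\alpha(\alpha-1)|\zeta|^{\alpha-2}$ times the identity. Hence
$$\frac{|\xi|^\alpha+|\xi'|^\alpha}2-\Bigl|\frac{\xi+\xi'}2\Bigr|^\alpha\gtrsim|\xi-\xi'|^2(|\xi|+|\xi'|)^{\alpha-2}.$$
Dividing by $\rho^\alpha\sim(|\xi|+|\xi'|)^\alpha$, we obtain
$$1-\frac k2\ge1-\Bigl(\frac k2\Bigr)^{\alpha/2}\gtrsim d(\xi,\xi').$$
Finally, $4\alpha^{-2}\cdot\pi/(2\kappa)=\pi/(\alpha\sqrt{\alpha-1})$. Lemma \ref{le:main} now follows from Lemma \ref{le:formula} and \eqref{eq:goal}. \qed

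\section{The sharp inequality}\label{sec:sharp}
For $\delta>0$ define
$$\Phi_\delta(\eta):=\delta^{-2}\bigl(|e_1+\delta\eta|^\alpha-1-\alpha\delta\eta_1\bigr).$$
For $\delta\ge0$ define
$$T_\delta g(t,x):=\int e^{i(x\cdot\eta+t\Phi_\delta(\eta))}|e_1+\delta\eta|^{(\alpha-2)/4}g(\eta)\,d\eta.$$
If $\delta>0$ and $g_\delta(\xi)=\delta^{-1}g((\xi-e_1)/\delta)$, a change of variables gives
\begin{equation}\label{eq:rescale}
\|g_\delta\|_{L^2}=\|g\|_{L^2},\qquad\|Eg_\delta\|_{L^4}=\|T_\delta g\|_{L^4}.
\end{equation}
The operator $T_0$ is the extension operator of a paraboloid. After a linear change of variables, the theorem of Foschi \cite{Fo} and Hundertmark--Zharnitsky \cite{HZ} states that
\begin{equation}\label{eq:foschi}
\|T_0g\|_{L^4}^4\le\Lambda\|g\|_{L^2}^4,
\end{equation}
and that equality holds for $g\ne0$ exactly when $g$ is an adapted Gaussian.

The next proposition is the two dimensional analogue of the high frequency limit in \cite[Section 7]{JPS}, and is proved in the same way. We postpone its proof.

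\begin{proposition}\label{prop:limit}
For every $g\in L^2$, $T_\delta g\to T_0g$ in $L^4(\R^3)$ as $\delta\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $g$ be bounded with compact support, and let $w(\xi)=|\xi|^{(\alpha-2)/4}$. In the double integrals below, $K$ and $\varphi$ are evaluated at $(\xi+\xi',|\xi|^\alpha+|\xi'|^\alpha)$. For $\varphi\in C_c(\R^3)$, the definition of $K$ gives
$$\iint|\varphi|^2K^{-1}w(\xi)^2w(\xi')^2\,d\xi\,d\xi'\le\|\varphi\|_{L^2(\R^3)}^2.$$
By the Cauchy--Schwarz inequality,
$$\Bigl|\iint\varphi\,g(\xi)g(\xi')w(\xi)w(\xi')\,d\xi\,d\xi'\Bigr|^2\le\|\varphi\|_{L^2}^2\iint K\,|g(\xi)|^2|g(\xi')|^2\,d\xi\,d\xi'.$$
The function $(Eg)^2$ is the Fourier transform of the measure against which $\varphi$ is integrated on the left. Duality, Plancherel's theorem and Lemma \ref{le:main} give
\begin{equation}\label{eq:E}
\|Eg\|_{L^4}^4\le\Lambda\iint\bigl(1-c\,d(\xi,\xi')\bigr)|g(\xi)|^2|g(\xi')|^2\,d\xi\,d\xi'.
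\end{equation}
By density this holds for all $g\in L^2$, which proves \eqref{eq:sharp}. Since $d>0$ almost everywhere, $\|Eg\|_{L^4}^4<\Lambda\|g\|_{L^2}^4$ for every $g\ne0$.

Now let $g$ be an adapted Gaussian. By \eqref{eq:rescale}, Proposition \ref{prop:limit} and the equality case of \eqref{eq:foschi},
$$\lim_{\delta\to0}\frac{\|Eg_\delta\|_{L^4}^4}{\|g_\delta\|_{L^2}^4}=\frac{\|T_0g\|_{L^4}^4}{\|g\|_{L^2}^4}=\Lambda.$$
Thus $\Lambda$ is the best constant, and it is not attained.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
The estimate \eqref{eq:E} was proved without this proposition. Together with \eqref{eq:rescale} and \eqref{eq:foschi}, it bounds the operators $T_\delta:L^2\to L^4$ uniformly. So we may assume that $g\in C_c^\infty$.

On a disc containing the support of $g$, we have $\Phi_\delta\to\Phi_0$ and $|e_1+\delta\eta|^{(\alpha-2)/4}\to1$ in $C^\infty$. Hence $T_\delta g\to T_0g$ pointwise. Use stationary phase when $|x|\lesssim_g|t|$, and integration by parts otherwise. This gives
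$$|T_\delta g(t,x)|\lesssim_g(1+|t|+|x|)^{-1}$$
for all small $\delta$. The right side is in $L^4(\R^3)$, so dominated convergence applies.
\end{proof}

\section{The profile of an extremising sequence}\label{sec:profile}
We need a refined Strichartz inequality near the frequency $e_1$. It follows from the usual Whitney decomposition argument \cite{TVV,BV,KV}, which we recall with the exponents used in \cite{DMPS}.

\begin{lemma}\label{le:refined}
There is a square $Q_0$ centred at $e_1$ such that, for $g$ supported in $Q_0$,
$$\|Eg\|_{L^4}\lesssim\Bigl(\sup_Q|Q|^{-1/2}\|E(g1_Q)\|_{L^\infty}\Bigr)^{1/21}\|g\|_{L^2}^{20/21}.$$
The supremum is over the dyadic subsquares of $Q_0$.
\end{lemma}

\begin{proof}
Write $g_Q=g1_Q$, and let $A$ denote the supremum. Decompose $Q_0\times Q_0$, up to its diagonal, into Whitney pairs $Q\times Q'$. Here $Q$ and $Q'$ are dyadic squares with the same side $\ell$, at distance $\sim\ell$, and each $Q$ has boundedly many partners $Q'$. The space-time Fourier transform of $Eg_Q\,Eg_{Q'}$ is supported where
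$$\omega\in Q+Q',\qquad\tau-2|\omega/2|^\alpha\sim\ell^2.$$
These sets have bounded overlap, so
$$\|Eg\|_{L^4}^4\lesssim\sum_{(Q,Q')}\|Eg_Q\,Eg_{Q'}\|_{L^2}^2.$$

If $Q_0$ is small, the phase is of elliptic type on $Q_0$ and the weight is bounded there. Tao's bilinear theorem for elliptic surfaces (\cite[Section 9]{Tao}; see also \cite{Lee}), after parabolic rescaling as in \cite{TVV}, gives
$$\|Eg_Q\,Eg_{Q'}\|_{L^r}\lesssim_r|Q|^{1-2/r}\|g_Q\|_{L^2}\|g_{Q'}\|_{L^2},\qquad r>5/3.$$
Interpolate the case $r=12/7$ with the trivial $L^1\times L^1\to L^\infty$ bound. With $q=40/21$, $p=20/11$ and $b_Q=|Q|^{1/2-1/p}\|g_Q\|_{L^p}$, we obtain
$$\|Eg_Q\,Eg_{Q'}\|_{L^q}\lesssim|Q|^{1-2/q}b_Qb_{Q'}.$$
Also $\|Eg_Q\,Eg_{Q'}\|_{L^\infty}\le|Q|A^2$. H\"older's inequality now gives
$$\|Eg\|_{L^4}^4\lesssim A^{4-2q}\sum_Qb_Q^{2q}.$$
Since $p<2<2q$, the last sum is $\lesssim\|g\|_{L^2}^{2q}$ by \cite[Theorem 1.3]{BV}.
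\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
The converse statement follows from the proof of Theorem \ref{thm:sharp}. For the direct statement, let $\|g_n\|_{L^2}=1$ and $\|Eg_n\|_{L^4}^4\to\Lambda$. We pass to subsequences without further mention. Step 3 below is the missing mass argument, as in \cite{FLS}.

\textbf{Step 1: concentration at one frequency.} By \eqref{eq:E},
$$\iint d(\xi,\xi')|g_n(\xi)|^2|g_n(\xi')|^2\,d\xi\,d\xi'\to0.$$
So there are $\xi_n\ne0$ with $\int d(\xi,\xi_n)|g_n(\xi)|^2\,d\xi\to0$. After a rotation and a dilation we may take $\xi_n=e_1$. Note that $d(\xi,e_1)\gtrsim\min(1,|\xi-e_1|^2)$. Changing $g_n$ by $o(1)$ in $L^2$, we may therefore assume that $g_n$ is supported in $\{|\xi-e_1|\le\varepsilon_n\}$, where $\varepsilon_n\to0$.

\textbf{Step 2: extraction of a profile.} By Lemma \ref{le:refined}, there are squares $Q_n$, with side $\ell_n$ and centre $c_n$, and points $(t_n,x_n)$ such that
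$$\ell_n^{-1}|E(g_n1_{Q_n})(t_n,x_n)|\gtrsim1.$$
By Cauchy--Schwarz, the left side is $\lesssim\varepsilon_n/\ell_n$. Hence $\ell_n\to0$ and $c_n\to e_1$.

Apply a space-time translation to move $(t_n,x_n)$ to the origin. Then apply a rotation and a dilation, both tending to the identity, to move $c_n$ to $e_1$. Put
$$\delta_n=\ell_n/|c_n|,\qquad G_n(\eta)=\delta_ng_n(e_1+\delta_n\eta).$$
Then $\|G_n\|_{L^2}=1$ and $\|T_{\delta_n}G_n\|_{L^4}^4\to\Lambda$, and $G_n$ is supported where $|\delta_n\eta|=o(1)$. Let $G_n\rightharpoonup g$ weakly in $L^2$. The lower bound above shows that the integral of $g$ over $[-\frac12,\frac12]^2$ is nonzero. Thus $g\ne0$.

\textbf{Step 3: strong convergence.} We first claim that
\begin{equation}\label{eq:loc}
T_{\delta_n}G_n\to T_0g\quad\text{in }L^2_{\rm loc}(\R^3).
\end{equation}
For fixed $R$, the functions $T_{\delta_n}(G_n1_{|\eta|\le R})$ converge boundedly and pointwise to $T_0(g1_{|\eta|\le R})$.

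For the remaining part, fix a positive Schwartz function $\psi$ on $\R^3$ whose Fourier transform is supported in the unit ball. On $\{|\delta_n\eta|\le1/2\}$ the Hessian of $\Phi_{\delta_n}$ is comparable to the identity, so $|\nabla\Phi_{\delta_n}(\eta)|\sim|\eta|$. Let $R$ be large, and let $\eta$ lie in the support of $G_n$ with $|\eta|>R$. Then the set
$$\{\eta':\ |\eta-\eta'|\le1,\ |\Phi_{\delta_n}(\eta)-\Phi_{\delta_n}(\eta')|\le1\}$$
has measure $O(1/R)$. Expanding the square and applying Schur's test, we get
$$\int\psi\,|T_{\delta_n}(G_n1_{|\eta|>R})|^2\,dt\,dx\lesssim R^{-1}.$$
Moreover $T_0(g1_{|\eta|>R})\to0$ in $L^4$ as $R\to\infty$. This proves \eqref{eq:loc}.

We may now assume that the convergence in \eqref{eq:loc} holds almost everywhere. The Br\'ezis--Lieb lemma \cite{BL} and Proposition \ref{prop:limit} give
\begin{align*}
\Lambda&=\|T_0g\|_{L^4}^4+\lim_{n\to\infty}\|T_{\delta_n}(G_n-g)\|_{L^4}^4\\
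&\le\Lambda\|g\|_{L^2}^4+\Lambda\bigl(1-\|g\|_{L^2}^2\bigr)^2.
\end{align*}
In the second line we used \eqref{eq:foschi}, \eqref{eq:E} and $\|G_n-g\|_{L^2}^2\to1-\|g\|_{L^2}^2$. Since $0<\|g\|_{L^2}\le1$, this forces $\|g\|_{L^2}=1$. Hence $G_n\to g$ strongly in $L^2$, and $g$ gives equality in \eqref{eq:foschi}. Therefore $g$ is an adapted Gaussian. Taking $g_n=(2\pi)^{-1}\widehat{f_n}$ completes the proof.
\end{proof}

\end{document}
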